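\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof for Robust Distributed Compression of Symmetrically Correlated Gaussian Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $\ell$ encoders that separately compress noisy observations of symmetric Gaussian target signals, and a decoder that may hear from any $k$ or more of them. Under explicit matching conditions, Wang, Xie, Zhang, and Chen determined the least rate at which every $k$ encoders meet a given distortion, as well as the least distortions that larger groups can attain at this rate. Their converse goes through two convex programs and the associated Karush-Kuhn-Tucker systems. We prove the whole theorem without solving any optimization problem. A fixed linear estimator and the Gaussian entropy bound yield two inequalities that are linear in the error covariance. Together they bound the excess rate from below by a sum of terms of the form $e^u-1-u$. The rate bound holds because these terms are nonnegative, and the distortion bounds hold because they vanish only at $u=0$. The same two inequalities handle identical sources, and they weaken the conditions required for negatively correlated sources.
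\end{abstract}

\section{Introduction}

\IEEEPARstart{C}{onsider} a group of sensors that report correlated measurements to a common receiver over links of limited rate. Since the work of Slepian and Wolf \cite{SW73}, Berger \cite{Berger78}, and Tung \cite{Tung78}, it has been understood that the sensors can profit from the correlation without talking to one another. For Gaussian measurements and squared error, quantization followed by binning is known to be optimal in many cases \cite{Oohama98,PTR04,Oohama05,WTV08,WCW10,YZX13,Oohama14}. Binning, however, makes each report depend on the others for its interpretation, and some reports may never arrive. Protection against such losses is the subject of multiple description coding \cite{Ozarow80,PPR04,WV09,SSC14} when there is one observer, and of robust distributed source coding \cite{IPRP05,CB08} when there are several.

The present work concerns the main theorem of Wang, Xie, Zhang, and Chen \cite{WXZC19}, which identifies extremal points of the robust rate-distortion region for symmetric Gaussian signals and noises. The converse in \cite{WXZC19} builds on the method of Wang, Chen, and Wu \cite{WCW10}. It derives nonlinear constraints on several error covariance matrices, symmetrizes them, and takes a limit in an auxiliary noise variance. This leaves one convex program for each sign of the correlation, to be analyzed through the Karush-Kuhn-Tucker (KKT) conditions and a uniqueness argument. The case of identical sources is referred to the multiple description converses in \cite{WV09,SSC14}. The later study by Zhou \emph{et al.} \cite{ZSQ22} starts from the same program, with all encoders present, and solves it in closed form.

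We keep two ideas from \cite{WCW10,WXZC19}: conditioning on an auxiliary variable that makes the sources independent, and comparing the resulting minimum mean squared error (MMSE) with the error of a linear estimator. The simplification comes from choosing the estimator, and the reference Gaussian in the entropy bound, to suit the optimal test channel rather than the code under examination. Every constraint is then linear in the error covariance from the outset, and none of the subsequent steps listed above is needed. Our contributions are as follows.
\begin{enumerate}
\item We prove the theorem of \cite{WXZC19} in full. For nonsingular sources, the converse consists of one lemma and one trace inequality, which serve both signs of the correlation.
\item We use no multiterminal coding theorem as a black box. The case of identical sources follows from the same lemma, and the achievability bound, which \cite{WXZC19} states as an adaptation of \cite{Berger78,Tung78}, is proved directly.
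\item We show that, for negatively correlated nonsingular sources, the condition for the rate bound already implies the distortion bounds.
\end{enumerate}

Section \ref{sec:def} gives the model and the statements, Section \ref{sec:proof} the proof, and Section \ref{sec:conc} some closing comments. The random coding argument and the extension in item 3) are placed in the appendices.

Notation: We write $[j]=\{1,\cdots,j\}$, $Y_{\A}=(Y_i)_{i\in\A}$, and $Y^n=(Y(1),\cdots,Y(n))$. The identity matrix is $I$, the all-one row vector of length $j$ is $1_j$, and $\preceq$ is the positive semidefinite order. For a sequence $\xi^n$ of random column vectors, $\langle\xi\rangle\triangleq\frac1n\sum_{t=1}^n\E[\xi(t)\xi(t)^T]$. Logarithms are natural.

\section{Problem Definitions and Main Results}\label{sec:def}

Let $X$ (the targets) and $Z$ (the noises) be independent zero-mean Gaussian vectors in $\mathbb{R}^\ell$, $\ell\geq2$, and let $S=X+Z$ (the sources). For $*\in\{X,Z,S\}$, any $j$ components of the corresponding vector have covariance matrix
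\begin{align*}
\Gamma^{(j)}_*=\gamma_*\big((1-\rho_*)I+\rho_*1_j^T1_j\big),
\end{align*}
where $\gamma_X>0$. This matrix has the eigenvalue $\lambda^{(j)}_{*,1}\triangleq(1+(j-1)\rho_*)\gamma_*$ along $1_j^T$ and the eigenvalue $\lambda_{*,2}\triangleq(1-\rho_*)\gamma_*$ on the orthogonal complement. Matrices of this form commute and have equal diagonal entries, and the form is preserved by sums, products, and inverses. The triples $(X(t),Z(t),S(t))$, $t=1,2,\cdots$, are independent copies of $(X,Z,S)$.

\begin{definition}\label{def:ach}
For $k\in[\ell]$, let $\mathcal{RD}_k$ be the set of tuples $(r,d_k,\cdots,d_\ell)$ with the following property. For every $\epsilon>0$, there are a block length $n$ and messages $M_i=\phi_i(S_i^n)$, taking values in finite sets $\mathcal{M}_i$, $i\in[\ell]$, such that for $\A\subseteq[\ell]$,
\begin{align*}
&\frac{1}{kn}\sum_{i\in\A}\log|\mathcal{M}_i|\leq r+\epsilon\quad\mbox{if }|\A|=k,\\
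&d(\A)\triangleq\frac{1}{|\A|}\tr\big\langle X_{\A}-\E[X_{\A}|M_{\A}]\big\rangle\leq d_{|\A|}+\epsilon\quad\mbox{if }|\A|\geq k.
\end{align*}
\end{definition}

The benchmark is the test channel $V=S+Q$, where $Q\sim\mathcal{N}(0,qI)$ is independent of $(X,Z)$. Its rate and distortions are
\begin{align}
\frac1kI(S_{[k]};V_{[k]})&=\frac{1}{2k}\log\det(I+q^{-1}\Gamma^{(k)}_S)=\frac{1}{2k}\log\frac{(\lambda^{(k)}_{S,1}+q)(\lambda_{S,2}+q)^{k-1}}{q^k},\label{eq:rbar}\\
\frac1j\E\big\|X_{[j]}-\E[X_{[j]}|V_{[j]}]\big\|^2&=\frac{\lambda^{(j)}_{X,1}(\lambda^{(j)}_{Z,1}+q)}{j(\lambda^{(j)}_{S,1}+q)}+\frac{(j-1)\lambda_{X,2}(\lambda_{Z,2}+q)}{j(\lambda_{S,2}+q)}.\label{eq:dbar}
\end{align}
As $q$ runs over $(0,\infty)$, the quantity (\ref{eq:dbar}) increases strictly from $d^{(j)}_{\min}\triangleq\frac1j\E\|X_{[j]}-\E[X_{[j]}|S_{[j]}]\|^2$ to $\gamma_X$. Given $d_k\in(d^{(k)}_{\min},\gamma_X)$, we fix the unique $q$ for which (\ref{eq:dbar}) equals $d_k$ at $j=k$, and denote (\ref{eq:rbar}) and (\ref{eq:dbar}) by $\overline{r}^{(k)}(d_k)$ and $d^{(k)}_j(d_k)$, respectively.

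To state the matching conditions, put $\theta(\lambda)\triangleq\lambda q/(\lambda+q)$ and
\begin{gather*}
\theta_1\triangleq\theta(\lambda^{(k)}_{S,1}),\qquad\theta_2\triangleq\theta(\lambda_{S,2}),\qquad
\alpha\triangleq(\lambda^{(k)}_{X,1}\lambda_{S,2})^2,\qquad\beta\triangleq(\lambda_{X,2}\lambda^{(k)}_{S,1})^2.
\end{gather*}
If $\rho_S\geq0$, let $\mu\triangleq\theta_2/\theta_1$. If $\rho_S\leq0$, let $\nu\triangleq\theta_1/\theta_2$ and $\nu_j\triangleq\theta(\lambda^{(j)}_{S,1})/\theta_2$. (In \cite{WXZC19}, $q,\mu,\nu,\nu_j$ are called $\lambda^{(k)}_Q,\mu^{(k)},\nu^{(k)},\nu^{(k,j)}$.) The conditions are:
\begin{enumerate}
\item[i)] $\rho_S\geq0$ and
\begin{align}
k\alpha+(k-1)\mu(\mu-1)\beta\geq0;\label{eq:c1}
\end{align}
\item[ii)] $\rho_S\leq0$ and
\begin{align}
\nu(\nu-1)\alpha+k\beta\geq0;\label{eq:c2}
\end{align}
\item[iii)] $\rho_S\leq0$, $\lambda^{(j)}_{S,1}>0$, and
\begin{align}
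(\nu_j+k-1)\nu^2\alpha+(k-1)(\nu_j-\nu)\beta&\geq0,\label{eq:c3}\\
(\nu_j-1)\nu^2\alpha+((k-1)\nu_j+\nu)\beta&\geq0.\label{eq:c4}
\end{align}
\end{enumerate}

We begin with the system in which no message is lost.

\begin{theorem}[{\cite[Theorem 1]{WXZC19}}]\label{thm:1}
Let $k=\ell$ and $d_\ell\in(d^{(\ell)}_{\min},\gamma_X)$. Under Condition i) or ii),
\begin{align*}
\min\{r:(r,d_\ell)\in\mathcal{RD}_\ell\}=\overline{r}^{(\ell)}(d_\ell).
\end{align*}
\end{theorem}

This is contained in the first two parts of the main theorem.

\begin{theorem}[{\cite[Theorem 2]{WXZC19}}]\label{thm:2}
Let $1\leq k\leq j\leq\ell$ and $d_k\in(d^{(k)}_{\min},\gamma_X)$.
\begin{enumerate}
\item $(\overline{r}^{(k)}(d_k),d^{(k)}_k(d_k),\cdots,d^{(k)}_\ell(d_k))\in\mathcal{RD}_k$.
\item Under Condition i) or ii), every $(r,d_k,\cdots,d_\ell)\in\mathcal{RD}_k$ satisfies $r\geq\overline{r}^{(k)}(d_k)$.
\item Under Condition i) or iii), every $(r,d_k,\cdots,d_\ell)\in\mathcal{RD}_k$ with $r=\overline{r}^{(k)}(d_k)$ satisfies $d_j\geq d^{(k)}_j(d_k)$.
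\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec:proof}.
\end{IEEEproof}

The method gives slightly more, although this is not needed for Theorem \ref{thm:2}.

\begin{theorem}\label{thm:3}
The conclusion of Part 3) also holds if Condition ii) is satisfied and $\lambda^{(j)}_{S,1}>0$.
\end{theorem}
\begin{IEEEproof}
See Appendix \ref{app:ext}.
\end{IEEEproof}

\begin{remark}
Condition iii) implies Condition ii). Indeed, $0<\nu_j\leq\nu$, and the left side of (\ref{eq:c4}) is nondecreasing in $\nu_j$ and equals $\nu$ times that of (\ref{eq:c2}) at $\nu_j=\nu$. The reverse implication is false. If $Z=0$, then $\alpha=\beta$ and (\ref{eq:c2}) always holds, whereas for $2\leq k<j=\ell$ and fixed $q$, (\ref{eq:c3}) fails once $\rho_S$ is close enough to $-1/(\ell-1)$.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof}

Part 1) follows from quantization and binning, as shown in Appendix \ref{app:ach}. For Parts 2) and 3), we use the Gaussian entropy bound in the following form: for any $\Xi\succ0$ and any conditioning variable $O$,
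\begin{align}
\frac2nh(\xi^n|O)\leq\log\det(2\pi e\Xi)+\tr(\Xi^{-1}\langle\xi\rangle-I).\label{eq:gauss}
\end{align}
This says that the relative entropy between the conditional law of $\xi^n$ and $\mathcal{N}(0,\Xi)^{\otimes n}$ is nonnegative.

\begin{lemma}\label{lem:key}
Let $q,w>0$, and let $S^n$ be i.i.d.\ $\mathcal{N}(0,\Gamma)$ in $\mathbb{R}^m$ with $\Gamma\succeq wI$. Let $M=(M_1,\cdots,M_m)$, where $M_i$ is a finite-valued function of $S_i^n$, and let $\hat{S}(t)=\E[S(t)|M]$. Define
\begin{gather*}
\Sigma\triangleq(\Gamma^{-1}+q^{-1}I)^{-1},\qquad\delta\triangleq(w^{-1}+q^{-1})^{-1},\qquad F\triangleq\Sigma^{-1}\big(\langle S-\hat{S}\rangle-\Sigma\big)\Sigma^{-1},\\
u_i\triangleq\log(1+w/q)-\frac2nH(M_i|U_i^n),
\end{gather*}
where $S_i^n=U_i^n+W_i^n$ is a decomposition into two independent i.i.d.\ zero-mean Gaussian sequences, with $W_i$ of variance $w$. Then
\begin{align}
\delta F&\succeq\diag(e^{u_1}-1,\cdots,e^{u_m}-1),\label{eq:A}\\
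\frac2nH(M)&\geq\log\det(I+q^{-1}\Gamma)-\tr((\Sigma-\delta I)F)-\sum_{i=1}^mu_i.\label{eq:B}
\end{align}
\end{lemma}

Here $\Sigma$ is the error covariance of $S$ given $V$, and $\log(1+w/q)=2I(S_i;V_i|U_i)$. Thus $F$ and the $u_i$ measure how far the code deviates from the test channel. Note that $u_i$, a reparametrization of the conditional rate used by Oohama \cite{Oohama98,Oohama05}, does not depend on the other encoders.

\begin{IEEEproof}
Let $J\triangleq w^{-1}I-\Gamma^{-1}=\delta^{-1}I-\Sigma^{-1}\succeq0$, and define
\begin{align*}
Y(t)\triangleq J^{1/2}S(t)+N(t),
\end{align*}
where $N^n$ is i.i.d.\ $\mathcal{N}(0,I)$ and independent of $S^n$. The covariance of $S$ given $Y$ is $(\Gamma^{-1}+J)^{-1}=wI$, so we may take $U=\E[S|Y]$ and $W=S-U$. Given $Y^n$, the sequences $S_1^n,\cdots,S_m^n$ are independent with laws $\mathcal{N}(U_i^n,wI)$. They remain independent when $M$ is also given, because $M$ confines them to a product set. Since $w/\delta=1+w/q$,
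\begin{align}
\frac2nh(S_i^n|Y^n,M)=\log(2\pi ew)-\frac2nH(M_i|U_i^n)=\log(2\pi e\delta)+u_i.\label{eq:hi}
\end{align}

By this independence, the MMSE matrix $\Delta\triangleq\langle S-\E[S|Y^n,M]\rangle$ is diagonal. Moreover, (\ref{eq:hi}) and the scalar case of (\ref{eq:gauss}), with $\Xi=\Delta_{ii}$, give $\Delta_{ii}\geq\delta e^{u_i}$. Let $\xi\triangleq Y-J^{1/2}\hat{S}=J^{1/2}(S-\hat{S})+N$. The estimator $\hat{S}+\delta J^{1/2}\xi$ is a function of $(Y^n,M)$, and its error is $\delta\Sigma^{-1}(S-\hat{S})-\delta J^{1/2}N$. Hence
\begin{align*}
\delta\diag(e^{u_1},\cdots,e^{u_m})\preceq\Delta\preceq\delta^2\big(\Sigma^{-1}\langle S-\hat{S}\rangle\Sigma^{-1}+J\big)=\delta^2F+\delta I,
\end{align*}
which is (\ref{eq:A}).

Next, $J$ commutes with $\Sigma$ and $\delta J\Sigma=\Sigma-\delta I$, so $\langle\xi\rangle=\delta^{-1}\Sigma+J^{1/2}\Sigma F\Sigma J^{1/2}$. Taking $\Xi=\delta^{-1}\Sigma$ in (\ref{eq:gauss}) gives
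\begin{align}
\frac2n\big(h(Y^n|M)-h(N^n)\big)\leq\log\det(\delta^{-1}\Sigma)+\tr((\Sigma-\delta I)F).\label{eq:hy}
\end{align}
By the chain rule and the conditional independence,
\begin{align*}
H(M)=h(S^n)-h(S^n|M)=h(S^n)-\sum_{i=1}^mh(S_i^n|Y^n,M)-\big(h(Y^n|M)-h(N^n)\big).
\end{align*}
Substituting (\ref{eq:hi}), (\ref{eq:hy}), and $\Gamma\Sigma^{-1}=I+q^{-1}\Gamma$ proves (\ref{eq:B}).
\end{IEEEproof}

The variable $Y$ realizes the fictitious signal-noise decomposition of \cite{WCW10,WXZC19}; see also \cite{WTV08,WA08}. Writing it as a noisy observation of $S$ lets $w$ equal the smallest eigenvalue of $\Gamma$, with no limit to take.

We now prove Parts 2) and 3) together, with the convention that $j=k$ in Part 2). Abbreviate $\overline{r}=\overline{r}^{(k)}(d_k)$ and $\overline{d}_m=d^{(k)}_m(d_k)$, so that $\overline{d}_k=d_k$. For each $\epsilon>0$, take a code as in Definition \ref{def:ach}. Suppose first that
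\begin{align*}
w\triangleq\min\{\lambda^{(j)}_{S,1},\lambda_{S,2}\}>0.
\end{align*}
Then Lemma \ref{lem:key} applies to $(S_{\A},M_{\A})$ for every nonempty $\A\subseteq[j]$, with the same $\delta=\theta(w)$ and the same numbers $u_i$. For $|\A|=m\geq k$, denote its matrices by $\Sigma^{(m)}$ and $F_{\A}$.

Put $B=\Gamma^{(m)}_X(\Gamma^{(m)}_S)^{-1}$. The residual $G=X_{\A}-BS_{\A}$ is independent of $S_{\A}$. Therefore
\begin{align*}
md(\A)=\E\|G\|^2+\tr\big(B^2\langle S_{\A}-\E[S_{\A}|M_{\A}]\rangle\big),\qquad m\overline{d}_m=\E\|G\|^2+\tr(B^2\Sigma^{(m)}).
\end{align*}
Subtracting, and setting $C^{(m)}\triangleq(B\Sigma^{(m)})^2$, which is nonzero and positive semidefinite, we obtain
\begin{align}
\tr(C^{(m)}F_{\A})=m(d(\A)-\overline{d}_m)\leq m(d_m-\overline{d}_m+\epsilon).\label{eq:dist}
\end{align}

The weight with which we combine (\ref{eq:A}) and (\ref{eq:B}) is
\begin{align*}
\Omega\triangleq cC^{(k)}-\Sigma^{(k)}+\delta I,\qquad c\triangleq\tr\Sigma^{(k)}/\tr C^{(k)}.
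\end{align*}
The choice of $c$ makes $\tr\Omega=k\delta$, so every diagonal entry of $\Omega$ equals $\delta$. The matching conditions ensure that $\Omega\succeq0$. To see this, note that $\Sigma^{(k)}$ has eigenvalues $\theta_1,\theta_2$, and those of $C^{(k)}$ are proportional to $\theta_1^2\alpha,\theta_2^2\beta$. Up to a positive factor, the eigenvalues of $\Omega$ are therefore
\begin{align*}
\omega_1&=(\delta+(k-1)\theta_2)\theta_1^2\alpha+(k-1)(\delta-\theta_1)\theta_2^2\beta,\\
\omega_2&=(\delta-\theta_2)\theta_1^2\alpha+((k-1)\delta+\theta_1)\theta_2^2\beta,
\end{align*}
with multiplicities $1$ and $k-1$.
\begin{itemize}
\item If $\rho_S\geq0$, then $\delta=\theta_2=\mu\theta_1$. Hence $\omega_2\geq0$, and $\omega_1/(\theta_1^2\theta_2)$ is the left side of (\ref{eq:c1}).
\item If $\rho_S\leq0$, then $\delta=\nu_j\theta_2$ and $\theta_1=\nu\theta_2$. Hence $\omega_1/\theta_2^3$ and $\omega_2/\theta_2^3$ are the left sides of (\ref{eq:c3}) and (\ref{eq:c4}). For $j=k$ we have $\nu_j=\nu$, so (\ref{eq:c3}) is automatic and (\ref{eq:c4}) reduces to (\ref{eq:c2}).
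\end{itemize}

Now let $\A\subseteq[j]$ with $|\A|=k$. Since $\Omega\succeq0$ has diagonal entries $\delta$, (\ref{eq:A}) gives $\tr(\Omega F_{\A})\geq\sum_{i\in\A}(e^{u_i}-1)$. By (\ref{eq:dist}), $\tr(C^{(k)}F_{\A})\leq k\epsilon$. Thus (\ref{eq:B}) yields
\begin{align}
2k(r+\epsilon)\geq\frac2nH(M_{\A})&\geq2k\overline{r}+\tr(\Omega F_{\A})-c\tr(C^{(k)}F_{\A})-\sum_{i\in\A}u_i\nonumber\\
&\geq2k\overline{r}-ck\epsilon+\sum_{i\in\A}(e^{u_i}-1-u_i).\label{eq:main}
\end{align}
Each term of the last sum is nonnegative, so letting $\epsilon\to0$ proves Part 2).

If $r=\overline{r}$, then (\ref{eq:main}) forces $u_i\to0$ as $\epsilon\to0$ for every $i\in[j]$. On the other hand, (\ref{eq:A}) gives $\delta F_{[j]}\succeq\diag(u_1,\cdots,u_j)$, so by (\ref{eq:dist}),
\begin{align}
d_j-\overline{d}_j+\epsilon\geq\frac1j\tr(C^{(j)}F_{[j]})\geq\frac{\tr C^{(j)}}{j^2\delta}\sum_{i=1}^ju_i.\label{eq:last}
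\end{align}
Letting $\epsilon\to0$ proves Part 3).

\begin{remark}
The numbers $\omega_1,\omega_2$ correspond to two of the KKT multipliers in \cite{WXZC19}, which explains why the same conditions appear. Here they are read off from the single requirement that $\Omega$ have diagonal entries $\delta$.
\end{remark}

It remains to treat $\min\{\lambda^{(j)}_{S,1},\lambda_{S,2}\}=0$. In Part 2), this means that $\Gamma^{(k)}_S=s\Pi$ for some $s>0$ and an orthogonal projection $\Pi$, of rank $p$ say, and that $\Gamma^{(k)}_X$ is also a positive multiple of $\Pi$. In an orthonormal basis of the range of $\Pi$, the block $S^n_{[k]}$ consists of $pn$ i.i.d.\ $\mathcal{N}(0,s)$ variables. By the argument for (\ref{eq:dist}), their average MMSE given $M_{[k]}$ is at most $\theta(s)+O(\epsilon)$. Then (\ref{eq:gauss}) gives $\frac2nH(M_{[k]})\geq p\log(s/\theta(s))-O(\epsilon)=2k\overline{r}-O(\epsilon)$, as required.

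In Part 3), Condition iii) excludes singular sources, so the only case left is $\lambda_{S,2}=0$. Then all the $S_i$ coincide, as do all the $X_i$. This is the multiple description problem, and we use Lemma \ref{lem:key} to carry out an argument of Ozarow's type \cite{Ozarow80,WV09}. For $|\A|=m\in\{k,j\}$, observing $V_{\A}$ amounts to observing $S_1$ in noise of variance $q/m$. Fix $w\in(0,\gamma_S]$, and apply the lemma to the scalar source $S_1$ and the single message $M_{\A}$, with $q/m$ in place of $q$. This produces scalars $F_{\A}$ and
\begin{align*}
u_{\A}=\log(1+mw/q)-\frac2nH(M_{\A}|U_1^n).
\end{align*}
As in (\ref{eq:dist}), $d(\A)=\overline{d}_m+c_mF_{\A}$ for a constant $c_m>0$ that depends on neither $w$ nor the code.

For $|\A|=k$, we have $F_{\A}\leq\epsilon/c_k$ and $\frac2nH(M_{\A})\leq2k(\overline{r}+\epsilon)$. Since $\Sigma\geq\delta$, (\ref{eq:B}) gives $u_{\A}\geq-O(\epsilon)$, and hence $\frac2nH(M_{\A}|U_1^n)\leq kw/q+O(\epsilon)$. Han's inequality \cite{Han78} states that $\frac1jH(M_{[j]}|U_1^n)$ is at most the average of $\frac1kH(M_{\A}|U_1^n)$ over the $k$-subsets $\A$ of $[j]$. Thus $\frac2nH(M_{[j]}|U_1^n)\leq jw/q+O(\epsilon)$. By (\ref{eq:A}),
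\begin{align*}
\frac{d_j-\overline{d}_j+\epsilon}{c_j}\geq F_{[j]}\geq\Big(\frac1w+\frac jq\Big)u_{[j]}\geq\Big(\frac1w+\frac jq\Big)\Big(\log\Big(1+\frac{jw}{q}\Big)-\frac{jw}{q}-O(\epsilon)\Big).
\end{align*}
Letting $\epsilon\to0$ and then $w\to0$ gives $d_j\geq\overline{d}_j$. Theorem \ref{thm:2} is proved.

\section{Conclusion}\label{sec:conc}

Both converse statements of \cite{WXZC19} follow from inequality (\ref{eq:main}): the rate bound from its sign, and the distortion bounds from its case of equality. The matching conditions serve only to make one explicit matrix positive semidefinite. The argument does not decide whether the test channel is optimal when Conditions i) and ii) both fail.

\appendices
\section{Proof of Part 1) of Theorem \ref{thm:2}}\label{app:ach}

We use Berger-Tung coding \cite{Berger78,Tung78} with bins that any $k$ messages can resolve, as in \cite{PPR04,IPRP05}. The analysis follows the likelihood encoder method of Song, Cuff, and Poor \cite{SCP16}. Let $f$ denote densities of length-$n$ blocks under the test channel, and put $g(s,v)=f(v|s)/f(v)$ for a block $s$ of $S_i$ and a block $v$ of $V_i$. Let $R=I(S_1;V_1)$ and $\overline{r}=\overline{r}^{(k)}(d_k)$. Fix $\eta>0$, and set $L=\lceil e^{n(R+2\eta)}\rceil$ and $K=\lceil e^{n(\overline{r}+4\eta)}\rceil$.

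Encoder $i$ has codewords $v_i(1),\cdots,v_i(L)$ drawn from $f(v)$, each with a uniform label in $[K]$, all independently. It selects an index $\tau_i$ with probability proportional to $g(S_i^n,v_i(\tau_i))$ and sends its label. Call the resulting law $\mathbb{P}$. Let $\tilde{\mathbb{P}}$ be the law under which the $\tau_i$ are instead independent and uniform, $v_i(\tau_i)=S_i^n+Q_i^n$, and the labels and other codewords are drawn as before. Then
\begin{align*}
\frac{d\tilde{\mathbb{P}}}{d\mathbb{P}}=\prod_{i=1}^\ell\Lambda_i,\qquad\Lambda_i\triangleq\frac1L\sum_{a=1}^Lg(S_i^n,v_i(a)).
\end{align*}
Replace by zero each summand of $\Lambda_i$ that exceeds $e^{n(R+\eta)}$. Under $\mathbb{P}$ and given $S_i^n$, the truncated average has variance at most $e^{n(R+\eta)}/L\leq e^{-n\eta}$. Its mean is $\Pr\{\log g(S_i^n,V_i^n)\leq n(R+\eta)|S_i^n\}$, which tends to $1$ in probability by the law of large numbers. Hence $\mathbb{P}(\Lambda_i<1/2)\to0$, and for every event $\mathcal{E}$,
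\begin{align}
\mathbb{P}(\mathcal{E})\leq2^\ell\tilde{\mathbb{P}}(\mathcal{E})+o(1).\label{eq:transfer}
\end{align}

Given the messages in $\A$, $|\A|=k$, the decoder looks for a tuple of codewords $v_{\A}$ that carry the received labels and satisfy
\begin{align}
f(v_{\B}|v_{\A\setminus\B})\geq e^{n|\B|(R-\overline{r}-\eta)}\prod_{i\in\B}f(v_i)\quad\mbox{for all nonempty }\B\subseteq\A.\label{eq:test}
\end{align}
By symmetry, $h(V_i|V_{[i-1]})$ is nonincreasing in $i$, so
\begin{align*}
h(V_{\B}|V_{\A\setminus\B})\leq\frac{|\B|}{k}h(V_{\A})=|\B|\big(h(V_1)-R+\overline{r}\big).
\end{align*}
Under $\tilde{\mathbb{P}}$, the selected tuple therefore passes (\ref{eq:test}) with probability tending to $1$. A tuple whose indices are wrong exactly on $\B$ passes with probability at most $e^{-n|\B|(R-\overline{r}-\eta)}$, by Markov's inequality. Independently, it has the right labels with probability $K^{-|\B|}$. There are at most $L^{|\B|}$ such tuples, so their total contribution is at most $(2e^{-n\eta})^{|\B|}\to0$. Thus, with $\tilde{\mathbb{P}}$-probability tending to $1$, every set $\A$ of $k$ messages recovers $V^n_{\A}$. So does every larger set, being a union of $k$-subsets. The decoder then applies the linear estimator $\E[X_{\A}|V_{\A}]$ letter by letter.

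Let $\mathcal{E}$ be the event that some $\A$ with $|\A|\geq k$ has empirical distortion above $d^{(k)}_{|\A|}(d_k)+\eta$, or that some $\|X_i^n\|^2$ exceeds $2n\gamma_X$. By the law of large numbers and (\ref{eq:transfer}), $\mathbb{P}(\mathcal{E})\to0$. Fix the codewords, labels, and encoders' random seeds so that this remains true; the code is now deterministic. Project each reconstruction of $X_i^n$ onto the centered ball of radius $\sqrt{2n\gamma_X}$. Outside $\mathcal{E}$, this does not increase the error. On $\mathcal{E}$, the contribution to the expected distortion is at most $\max_i\E[(\frac2n\|X_i^n\|^2+4\gamma_X)1_{\mathcal{E}}]$, which tends to $0$ by the Cauchy-Schwarz inequality. The conditional mean does at least as well as this decoder. Since $\frac1n\log K\to\overline{r}+4\eta$ and $\eta$ is arbitrary, Part 1) follows.

\section{Proof of Theorem \ref{thm:3}}\label{app:ext}

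We may assume $\rho_S<0$ and $j>k$, since otherwise Condition iii) holds. Then $\lambda^{(k)}_{X,1}>0$, because $m\mapsto\lambda^{(m)}_{X,1}$ is affine, positive at $m=1$, and nonnegative at $m=\ell>k$. So $\alpha>0$. As $0<\nu<1$, (\ref{eq:c2}) forces $\beta>0$. Hence $C^{(k)}\succ0$.

Let $r=\overline{r}$, let $\A\subseteq[j]$ with $|\A|=k$, and let $\epsilon\to0$. First take $w=\lambda^{(k)}_{S,1}$. Condition ii) gives (\ref{eq:main}), so $u_i\to0$ for $i\in\A$, and (\ref{eq:A}) gives $F_{\A}\succeq-o(1)I$. Together with $\tr(C^{(k)}F_{\A})\leq k\epsilon$ and $C^{(k)}\succ0$, this implies $F_{\A}\to0$.

Now take $w=\lambda^{(j)}_{S,1}$, which changes $\delta$ and the $u_i$ but not $F_{\A}$. By (\ref{eq:B}), $\sum_{i\in\A}u_i\geq-o(1)$. Averaging over $\A$ gives $\sum_{i=1}^ju_i\geq-o(1)$. Inequality (\ref{eq:last}), whose derivation used no matching condition, then yields $d_j\geq\overline{d}_j$.

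\end{document}
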